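\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\cT}{\mathcal{T}}

\title{Dynamic PageRank: The Exact Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of explicitly maintaining an approximate PageRank vector of a directed graph with $n$ vertices and $m$ edges, under insertions only or deletions only. Jayaram, Łącki, Mitrović, Onak and Sankowski (ICALP 2024) showed that additive ($L_1$) error $\alpha$ costs $m+n(1/\alpha)^{\Theta(\log\log n)}$ total time. Their two bounds have different constants in the exponent, their lower bound restricts $\alpha$, and their algorithm needs an oblivious adversary.

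We determine the exponent, using an algorithm that works against an adaptive adversary and is deterministic on sparse graphs. Let $\eps$ be the jumping probability and $\lambda=\ln\frac1{1-\eps}$. For constant $\alpha$ with $(1-\eps)^{h+2}<\alpha<(1-\eps)^{h+1}$, the optimal total time is $\Theta(m+n\log(m/n)\log^{h-1}n)$. For $1/\alpha=n^{o(1/\log\log n)}$, the optimal exponent of $1/\alpha$ is $(\ln\ln n-1\pm o(1))/\lambda$, up to polylogarithmic factors in the time. For every smaller $\alpha$ we find the optimal number of changes to the vector up to a factor $n^{o(1)}$.

For multiplicative approximation we show that subquadratic total time is possible on sparse graphs, and that the optimum there is $n^{2-(\lambda\pm o(1))/\ln\ln n}$.
\end{abstract}

\section{Introduction}

PageRank~\cite{BP98} scores the vertices of a directed graph by the stationary distribution $\pi$ of a random walk that, in each step, jumps to a uniformly random vertex with probability $\eps$. We consider algorithms that maintain it \emph{explicitly}: after each update, an array $\tpi$ in memory must approximate the current $\pi$. The approximation is \emph{$\alpha$-additive} if $\norm{\tpi-\pi}\le\alpha$, and \emph{$\beta$-multiplicative} if $\pi_v/\beta\le\tpi_v\le\beta\pi_v$ for every $v$. The updates are either all insertions (the \emph{incremental} setting) or all deletions (the \emph{decremental} setting). If both are allowed, toggling one edge can force a near-linear number of changes to $\tpi$ per update~\cite{JLMOS24}.

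Bahmani, Chowdhury and Goel~\cite{BCG10} handled updates that arrive in random order. The best bounds for arbitrary order are due to Jayaram, Łącki, Mitrović, Onak and Sankowski~\cite{JLMOS24}. They maintain an $\alpha$-additive approximation in total time $O(m)+n(1/\alpha)^{O_\eps(\log\log n)}$ against an oblivious adversary. They also prove a lower bound of $n(1/\alpha)^{\Omega(\log\log n)}$ when $\eps\in(0.01,0.99)$ and $1/\alpha=n^{o(1/\log\log n)}$. For constant multiplicative approximation they prove a lower bound of $\Omega(n^{2-\delta})$ for every $\delta>0$.

The unspecified constants sit in an exponent, so the additive bounds are far apart. For $\eps=0.15$ and $\alpha=10^{-3}$, the parameters in their proofs give roughly $n\log^5n$ and $n\log^{127}n$. We show that the answer for these values is $\Theta(n\log^{40}n)$ on sparse graphs.

\subsection{Our contributions}

The jumping probability $\eps\in(0,1)$ is a constant, and we put
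\[
\rho=1-\eps,\qquad \lambda=\ln(1/\rho),\qquad H=\frac{\ln n}{\ln\ln n}.
\]
The graph has $n$ vertices and never more than $m$ edges, where $2n\le m\le n^2$ and $n$ is sufficiently large. As in the lower bounds of~\cite{JLMOS24}, parallel edges are allowed. All results hold in both the incremental and the decremental setting. A \emph{write} is an assignment to one entry of $\tpi$, and initializing $\tpi$ counts as $n$ writes. Our lower bounds count writes, so they apply even to algorithms that know the updates in advance.

\subsubsection{Additive Approximation}

The complexity is a staircase function of $\alpha$, with steps at the powers of $\rho$. The height of step $h$ is given by
\begin{equation}\label{eq:Z}
Z_h=\ln\frac mn\cdot\prod_{j=1}^{h-1}\frac{\Lambda_j}{\ee},\qquad\text{where }\Lambda_j=\ln m-j\ln\ln n .
\end{equation}
Hidden constants below depend on $\eps$ and $\xi$, but not on $h$.

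\begin{theorem}\label{thm:lower}
Fix $\eps,\xi\in(0,1)$. Let $h$ be an integer with $1\le h\le(1-\xi)H$, and let $\alpha\le(1-\xi)\rho^{h+1}$. There is an update sequence on which maintaining an $\alpha$-additive approximation requires $\Omega(n(1-\xi)^hZ_h)$ writes.
\end{theorem}

\begin{theorem}\label{thm:upper}
Fix $\eps,\xi\in(0,1)$. Let $h$ be an integer with $1\le h\le(1-\xi)H$, and let $\alpha\ge(1+\xi)\rho^{h+2}$. There is an algorithm that, with probability at least $1-2^{-n}$, maintains an $\alpha$-additive approximation in total time $O(m+n(1+\xi)^hZ_h)$. It works against an adaptive adversary that sees its entire memory. A deterministic variant takes total time $O(m(1+\xi)^hZ_h)$.
\end{theorem}

For constant $\alpha$ the two theorems agree up to a constant factor.

\begin{corollary}\label{cor:const}
Let $\eps$, $\alpha$ and the integer $h\ge1$ be constants with $\rho^{h+2}<\alpha<\rho^{h+1}$. The optimal total time for $\alpha$-additive approximation is $\Theta(m+n\log(m/n)\log^{h-1}n)$. For $m=O(n)$ it is attained deterministically.
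\end{corollary}

For general $\alpha$, write $\alpha=\rho^L$. Take $\xi$ small, and apply Theorem~\ref{thm:lower} with $h=\lfloor L-3/2\rfloor$ and Theorem~\ref{thm:upper} with $h=\lceil L-3/2\rceil$. Throughout the range of the theorems, the bounds then differ by a factor of at most $(1/\alpha)^{o(1)}\cdot O(\log n)$. In the range $L=o(H)$ considered in~\cite{JLMOS24}, only $m=n^{1+o(1)}$ matters, since otherwise the term $m$ dominates. There $\Lambda_j=(1+o(1))\ln n$. Up to a fixed power of $\log n$, the optimal time is therefore
\[
m+n\cdot(1/\alpha)^{(\ln\ln n-1\pm o(1))/\lambda}.
\]
The next theorem covers all accuracies, however small.

\begin{theorem}\label{thm:all}
Fix $\eps\in(0,1)$, let $\alpha=\alpha(n)\to0$, and let $K=\min\{(1/\alpha)^{(\ln\ln n)/\lambda},\,n/\alpha,\,m\}$. The optimal number of writes for $\alpha$-additive approximation is $nK^{1\pm o(1)}$. The optimal total time is $\Theta(m)+nK^{1\pm o(1)}$ if $1/\alpha=n^{o(1)}$, and also if $m=n^{1+o(1)}$ and $1/\alpha=n^{O(1)}$. The upper bounds hold against an adaptive adversary.
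\end{theorem}

\subsubsection{Multiplicative Approximation}

The bound $\Omega(n^{2-\delta})$ leaves open whether quadratic time is necessary. It is not, and we determine how much can be saved.

\begin{theorem}\label{thm:mult}
Fix $\eps\in(0,1)$ and $\beta>1$. Maintaining a $\beta$-multiplicative approximation requires $n^{2-(\lambda+o(1))/\ln\ln n}$ writes, already for $m=2n$. Against an oblivious adversary, it can be maintained with high probability in expected total time $\tilde O(m)+n^{2-(\lambda-o(1))/\ln\ln n}$.
\end{theorem}

Some questions remain open. When a constant $\alpha$ is exactly a power of $\rho$, our bounds differ by a logarithmic factor. When the graph is polynomially dense and $\alpha$ is polynomially small, or when $\alpha$ is superpolynomially small, we determine the number of writes but not the time. We do not know whether the deterministic algorithm can be made optimal on dense graphs. Finally, we extend Corollary~\ref{cor:const} and Theorem~\ref{thm:mult} to simple graphs (Section~\ref{sec:lbmult}), but the constant $1/\ee$ in Theorem~\ref{thm:lower} is proved only with parallel edges.

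\subsection{Related Work}

Our hard instances follow the outline of~\cite{JLMOS24}, in which many sources feed a growing tree whose leaves lead to large stars. Geometric edge multiplicities, the truncation of walks and the harmonic-sum count also come from that paper. Lofgren~\cite{Lof14} had earlier used a tree inserted in depth-first order against the algorithm of~\cite{BCG10}. The tree in Theorem~\ref{thm:lower} is not inserted in depth-first order, and this is how we obtain the optimal constant.

Our additive algorithm recomputes in batches and does not store walks. Batch recomputation for $L_1$ error was proposed in a talk by Łącki~\cite{Lac23} on the work that became~\cite{JLMOS24}. We measure error by residuals, as push algorithms do~\cite{ACL06,ZLG16}, and we sample differences between estimates, as in multilevel Monte Carlo~\cite{Gil08}.

Several recent papers give guarantees of other kinds. Haeupler and Paramonov~\cite{HP26} maintain random walks against an adaptive adversary. Their PageRank guarantee is one-sided: each estimate is at most a logarithmic factor above the largest past value. Banihashem et al.~\cite{BHJLM26} treat undirected graphs with degree-normalized error. Peng, Sachdeva, Yang and Zhao~\cite{PSYZ26} prove conditional hardness for fully dynamic stationary distribution queries in rapidly mixing directed graphs.

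\subsection{Where the Constant Comes From}

This subsection is intuition and is not used in the proofs. Number the out-edges of a vertex in order of insertion. One step of a walk is then a noisy channel: its input is the current out-degree $d\le\Delta$, and its output is a uniform element of $\{1,\dots,d\}$. On a logarithmic scale, the input lies in an interval of length $\ln\Delta$ and the noise is a unit exponential, of differential entropy $1$. The capacity is thus about $\ln\ln\Delta-1$.

The adversary wants a walk of $h$ steps to reveal the current time. It may set each degree according to the path that leads to the vertex, which amounts to feedback. So it should be able to distinguish about $(\ln\Delta/\ee)^h$ times, and no more. The edge budget limits $\ln\Delta$ to about $\Lambda_j$ after $j$ steps, which gives~\eqref{eq:Z}.

Both directions borrow from information theory. Lemma~\ref{lem:clock} is a discretized form of the posterior matching scheme of Shayevitz and Feder~\cite{SF11}, which generalizes that of Horstein~\cite{Hor63}. That scheme is monotone in the message, so it can be realized by insertions alone. Lemma~\ref{lem:converse} adapts Arimoto's strong converse~\cite{Ari73}, in the form for channels with feedback given by Polyanskiy and Verdú~\cite{PV10}. We prove both lemmas from scratch.

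\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:lb} contains all the lower bounds. Section~\ref{sec:move} bounds how often the distribution of a short walk can change. Section~\ref{sec:alg} turns this into the additive algorithm and proves Theorems~\ref{thm:upper} and~\ref{thm:all}. Section~\ref{sec:mult} proves the multiplicative upper bound.

\section{Preliminaries}\label{sec:prelim}

Let $G_t$ be the graph after $t$ updates. Every out-degree $d_t(u)$ is at least $1$, and $D(u)=\max_td_t(u)$. Thus $\sum_uD(u)\le m$, and there are at most $m$ updates. Let $P_t$ be the transition matrix of the walk that follows a uniformly random out-edge and never jumps. Vectors are rows. After $j$ steps from a uniform start the walk has distribution $x^t_j=\frac1n\one P_t^j$, and
\[
\pi^t=\eps\sum_{j\ge0}\rho^jx_j^t .
\]
The algorithms know $n$ and $m$. Arithmetic on reals and drawing a random number take unit time, and a deletion comes with a pointer to its edge.

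For $1\le j\le(1-\xi)H$ we have $\xi\ln n\le\Lambda_j\le2\ln n$, and hence $\ln2\cdot(\xi\ln n/\ee)^{j-1}\le Z_j\le(\ln n)^j$. It follows that, uniformly in $j$,
\begin{equation}\label{eq:Zest}
Z_j=(\ln n)^{j}\,\ee^{-O(j+\ln\ln n)},\qquad \ln(m/Z_j)=(1+o(1))\Lambda_j .
\end{equation}

We keep the out-edges of each vertex in an array. An insertion appends the edge. A deletion swaps the edge with the last live entry and leaves it there. The out-edges of $u$ in any past graph $G_a$ are then the first $d_a(u)$ entries, so $G_a$ can be remembered by its degrees alone. The \emph{rank} of an edge is its position at the end of the sequence. Define
\[
c_{a,b}(u)=\frac{|d_a(u)-d_b(u)|}{\max\{d_a(u),d_b(u)\}} .
\]
If the two degrees are $d<d'$, then
\begin{equation}\label{eq:row}
(P_b-P_a)(u,\cdot)=\pm\, c_{a,b}(u)\,(Q_u-Q'_u).
\end{equation}
Here $Q_u$ and $Q_u'$ are the distributions of the head of a uniform edge among positions $d+1,\dots,d'$ and $1,\dots,d$, respectively. Both can be sampled in constant time. We will use the following standard estimate.

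\begin{lemma}\label{lem:sample}
Suppose we are given $O(n)$ reals $w_i$ and distributions $Q_i$ on the vertices, each of which can be sampled in constant time. Let $W=\sum_i|w_i|$ and $\eta\in(0,1)$. In time $O(n/\eta^2)$ we can compute a vector within $L_1$ distance $\eta W$ of $\sum_iw_iQ_i$, with failure probability at most $\ee^{-3n}$.
\end{lemma}

\begin{proof}
Repeat the following $N=\lceil8n/\eta^2\rceil$ times. Draw $i$ with probability $|w_i|/W$ by the alias method~\cite{Vos91}, draw $v$ from $Q_i$, and add $\operatorname{sign}(w_i)W/N$ to coordinate $v$. By Hoeffding's inequality, the inner product of the error with a fixed vector in $\{-1,1\}^n$ exceeds $\eta W$ with probability at most $\ee^{-N\eta^2/2}\le\ee^{-4n}$. Take a union bound over the $2^n$ vectors.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

\paragraph{The Graph.}
Each instance has \emph{sources}, which have no in-edges, one or more directed trees, and $r$ \emph{stars} numbered $0,\dots,r-1$. A star is a \emph{center} with one edge to each of $\ell$ \emph{sinks}. The only out-edge of a sink is a self-loop. The sources point to the roots of the trees, and each tree leaf is identified with a center. Isolated vertices with self-loops bring the number of vertices to $n$.

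\paragraph{Update Sequence.}
We specify $N$ nested graphs, called \emph{snapshots}, and pass from each to the next by inserting the missing edges in any order. A \emph{window} is one of $\lfloor N/r\rfloor$ disjoint blocks of $r$ consecutive snapshots. Our arguments count the entries in which two outputs must differ. They therefore apply equally to the reversed, decremental sequence.

\begin{observation}\label{obs:sink}
The PageRank of a sink is $1/n+\sum_{j\ge1}\rho^jq_j$, where $q_j$ is the probability that the walk from a uniform start first reaches the sink in step $j$. All sinks of a star have the same PageRank.
\end{observation}

The main tool is a growing tree in which, at every moment, the walk is likely to end in a leaf that has only just become reachable. The root has level $1$.

\begin{lemma}\label{lem:clock}
Let $\zeta\in(0,1)$, $g\ge0$ and $A_1,\dots,A_g>0$, and put
\[
T=\max\Bigl\{1,\Bigl\lfloor \ee^{-(1+3\zeta)g-\zeta^{-2}}\prod_{j=1}^gA_j\Bigr\rfloor\Bigr\}.
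\]
There is a directed tree with parallel edges, with all leaves at level $g+1$, and there are spanning subgraphs $\cT_1\subseteq\dots\subseteq\cT_T$ with the following properties.
\begin{enumerate}
\item A vertex at level $j\le g$ has at most $1+A_j/\zeta$ children. Its out-degree in each $\cT_t$ is between $1$ and $2\ee^{A_j}/\zeta$.
\item For $2\le t\le T$, with probability at least $1-\zeta$, the walk from the root in $\cT_t$ ends in a leaf that is not reachable from the root in $\cT_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v$ at level $j\le g$ has a child $v_b$ for each \emph{label} $b\in\{0,\zeta,2\zeta,\dots\}\cap[0,A_j]$. We choose the multiplicities so that the children with labels at most $b$ receive $\lceil\ee^b/\zeta\rceil$ edges in total. Since $\ee^{b+\zeta}-\ee^b\ge\zeta$, every child receives an edge.

Each such vertex has a \emph{clock} $w_v(t)\in[0,A_j]$, defined by
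\[
w_{\rm root}(t)=\frac{A_1t}{T},\qquad
w_{v_b}(t)=A_{j+1}\bigl(1-\ee^{-\max\{0,\,w_v(t)-b\}}\bigr)\quad(j<g).
\]
The edges from $v$ to $v_b$ belong to $\cT_t$ if and only if $b\le w_v(t)$. Clocks never decrease, so the graphs are nested. The first property is immediate.

Fix $t\ge2$ and consider the walk in $\cT_t$. At level $j$, let $v$ be its position, let $w=w_v(t)$, and let $b$ be the label it chooses. Call $a_j=w-b\ge0$ the \emph{age} of this step. The out-degree of $v$ is at least $\ee^{w-\zeta}/\zeta$. For $0\le z\le w$, at most $(1+\zeta)\ee^{w-z}/\zeta$ of its edges have label at most $w-z$. So, conditionally on the earlier steps,
\[
\Pr[a_j\ge z]\le\ee^{2\zeta-z}\qquad\text{for all }z\ge0 .
\]
Thus $\sum_ja_j$ is stochastically dominated by $2\zeta g$ plus a sum of $g$ independent unit exponentials. By Chebyshev's inequality and $\sqrt{g/\zeta}\le\zeta g+\zeta^{-2}$, with probability at least $1-\zeta$ we have
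\begin{equation}\label{eq:ages}
\sum_{j=1}^ga_j<(1+3\zeta)g+\zeta^{-2}.
\end{equation}

Suppose now that the path of the walk is also present in $\cT_{t-1}$. Let $\delta_j$ be the increase, from $t-1$ to $t$, of the clock of its vertex at level $j$. Each chosen label is at most the corresponding clock at time $t-1$. Hence $\delta_g\le a_g\le\ee^{a_g}$, and for $j<g$,
\[
\delta_{j+1}=A_{j+1}\ee^{-a_j}(\ee^{\delta_j}-1)\ge A_{j+1}\ee^{-a_j}\delta_j .
\]
Since $\delta_1=A_1/T$, these inequalities give $\prod_jA_j\le T\exp(\sum_ja_j)$. By the choice of $T\ge2$, this is incompatible with~\eqref{eq:ages}.
\end{proof}

\subsection{Lower Bound for Additive Approximation}\label{sec:lbadd}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
\zeta=\xi/18,\quad r=\lceil8/\xi\rceil,\quad \ell=\lfloor\zeta n/r\rfloor,\quad p=\lceil1/\zeta\rceil,\quad k=1+\lfloor\log_p(m/2n)\rfloor .
\]
Then $k=\Theta(\ln(m/n))$. Take $\lceil(1-2\zeta)n\rceil$ sources and $k$ copies of the tree of Lemma~\ref{lem:clock}, with $g=h-1$ and $A_j=(1-\zeta)\Lambda_j$.

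The snapshots are the pairs $(i,t)\in[k]\times[T]$ in lexicographic order, numbered $\tau=1,\dots,N$. Since $(1-\zeta)\ee^{-3\zeta}\ge1-\xi$,
\[
N=kT=\Omega\bigl((1-\xi)^hZ_h\bigr).
\]
In snapshot $(i,t)$, copy $i$ is $\cT_t$, the earlier copies are $\cT_T$, and the later copies are $\cT_1$. Each source has edges to the first $i$ roots only, with $p^{i'-1}$ edges in total to the first $i'$ roots for every $i'\le i$. A leaf is \emph{born} in the first snapshot in which it is reachable from the sources. We identify the leaves born in snapshot $\tau$ with center $\tau\bmod r$, and the leaves that are never born with center $0$.

\medskip\noindent\textbf{Size.}
For a constant $C$, the copies together have at most $(C\ln n)^j$ vertices at level $j$. As $C^h=n^{o(1)}$ and $(\ln n)^h\le n^{1-\xi}$, there are at most $n^{1-\xi+o(1)}$ tree vertices. The number of edges leaving level $j<h$ is at most
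\[
n^{o(1)}(\ln n)^j\ee^{(1-\zeta)\Lambda_j}=n^{o(1)}\,m\,\ee^{-\zeta\Lambda_j}\le m\,n^{-\zeta\xi+o(1)} .
\]
The sources have at most $np^{k-1}\le m/2$ edges, and the stars and isolated vertices have at most $4\zeta n$. So the instance fits within $n$ vertices and $m$ edges.

\medskip\noindent\textbf{PageRank of the sinks.}
A walk from a source is at a center after exactly $h$ steps and enters a sink in step $h+1$. In snapshot $\tau=(i,t)$, the walk from a uniform start begins at a source with probability at least $1-2\zeta$. It then enters copy $i$ with probability at least $1-\zeta$. From there it reaches a leaf born in snapshot $\tau$ with probability at least $1-\zeta$, by Lemma~\ref{lem:clock} if $t\ge2$ and trivially if $t=1$. Thus it passes through such a leaf with probability at least $1-4\zeta$. Walks that start at tree vertices or centers have total probability $n^{-\xi+o(1)}$. This is at most $\zeta\rho^{h+1}$, because $\rho^{h+1}=n^{-o(1)}$.

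Let $\sigma_i$ be the uniform distribution on the sinks of star $i$. By Observation~\ref{obs:sink}, in snapshot $\tau$ the restriction of $(\pi-\frac1n\one)/\rho^{h+1}$ to the sinks is within $4\zeta+4\zeta+\zeta=\xi/2$ of $\sigma_{\tau\bmod r}$. Let $z^\tau$ be the same restriction of $(\tpi-\frac1n\one)/\rho^{h+1}$. Since $\alpha\le(1-\xi)\rho^{h+1}$,
\begin{equation}\label{eq:close}
\norm{z^\tau-\sigma_{\tau\bmod r}}\le1-\xi/2 .
\end{equation}

\medskip\noindent\textbf{Counting writes.}
Consider a window with first snapshot $\tau_0$. By~\eqref{eq:close} we have $\norm{z^{\tau_0}}\le2$. So on the sinks of some star $i$, the vector $z^{\tau_0}$ has $L_1$ norm at most $2/r\le\xi/4$. Let $\tau$ be the snapshot of the window with $\tau\equiv i\pmod r$. Suppose $z^\tau$ and $z^{\tau_0}$ differ on a fraction $\theta$ of the sinks of star $i$. The remaining sinks of that star show that $\norm{z^\tau-\sigma_i}\ge1-\theta-\xi/4$, and so $\theta\ge\xi/4$ by~\eqref{eq:close}. Including initialization, there are at least $n+\lfloor N/r\rfloor\xi\ell/4=\Omega(nN)$ writes.
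\end{proof}

For smaller $\alpha$, each snapshot can be made to force many rounds of writes.

\begin{lemma}\label{lem:small}
Fix $\xi\in(0,\eps]$. Let $\alpha\le\rho^{(1-\xi)H}$ and $B=\min\{m/n,1/\alpha\}$. Maintaining an $\alpha$-additive approximation requires $n^{2-2\xi-o(1)}B$ writes.
\end{lemma}

\begin{proof}
Take the instance above with edge budget $2n$ and $h=\lfloor(1-\xi)H\rfloor-2$. By~\eqref{eq:Zest} it has $N=n^{1-\xi\pm o(1)}$ snapshots. Also $\alpha\le\rho^{h+2}\le(1-\xi)\rho^{h+1}$. If $B<n^\xi$, the claim follows from Theorem~\ref{thm:lower}.

Otherwise let $J=\lfloor Bn^{-\xi}\rfloor\ge1$. Merge the leaves born in snapshot $\tau$ into a new vertex $o_\tau$, instead of a center. Initially $o_\tau$ has one edge to center $0$ and one to center $1$. On reaching snapshot $\tau$, insert $2J$ further edges from $o_\tau$, alternately to these two centers. This adds $O(NJ)=o(m)$ edges, which fit because $m\ge n^{1+\xi}$.

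Each of these insertions changes the probability of moving from $o_\tau$ to center $0$ by at least $1/(4J+2)$. The walk is at $o_\tau$ after $h$ steps with probability at least $1/2$. So the PageRanks of the sinks of star $0$ all change by the same amount, and the total change is at least
\[
\rho^{h+2}/(8J+4)\ge n^{\xi-o(1)}\alpha>4\alpha .
\]
The errors before and after the insertion sum to at most $2\alpha$. Hence at least half of these sinks are rewritten, which gives $\Omega(nNJ)$ writes in all.
\end{proof}

\subsection{Lower Bound for Multiplicative Approximation}\label{sec:lbmult}

Here we use the depth-first tree of~\cite{JLMOS24}. We give it almost $n$ leaves, and we use many small stars in place of two.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mult}]
Let $b=\lfloor\ln n/(\ln\ln n)^3\rfloor$ and $p=\lceil\ln n\rceil$, so that $p^b=\ee^{o(H)}$. Let $g$ be the largest integer with $b^gp^b\le n/8$. Then $g=(1+o(1))H$ and $N:=b^g=n\ee^{-o(H)}$.

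Take a complete $b$-ary tree of depth $g$, in which each internal vertex has $p^{i-1}$ edges in total to its first $i$ children. There are $\lceil n/2\rceil$ sources, each with one edge to the root. There are $r=\lceil9\beta^2\rho^{-g-2}\rceil=\ee^{(\lambda+o(1))H}$ stars, with $\ell=\lfloor n/4r\rfloor$ sinks each. The $\tau$-th leaf is identified with center $\tau\bmod r$. In snapshot $\tau$, the tree edges present are those entering first children and those entering vertices up to the $\tau$-th leaf in preorder. There are at most $2n$ edges.

In snapshot $\tau$, the walk from the root reaches the $\tau$-th leaf with probability at least $1-g/p\ge1/2$. So the sinks of star $\tau\bmod r$ have total PageRank at least $\rho^{g+2}/4>2\beta^2/r$. In the first snapshot of a window, at least $r/2$ stars have total PageRank at most $2/r$ on their sinks. Each sink of these stars gains a factor of more than $\beta^2$ within the window, and so must be rewritten. The number of writes is at least
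\[
\lfloor N/r\rfloor\, r\ell/2=\Omega(nN/r)=n^2\ee^{-(\lambda+o(1))H}.\qedhere
\]
\end{proof}

\begin{remark*}[Simple graphs]
Suppose all multiplicities are at most $\Delta$. Replace each vertex $u$ by vertices $(u,i)$ with $i\in\mathbb Z_\Delta$. Replace the $k$-th edge from $u$ to $v$, counting from $0$, by the edges $(u,i)\to(v,i+k)$. The result has no parallel edges, and $(u,i)$ has PageRank $\pi_u/\Delta$. The window arguments apply unchanged, with $\Delta\ell$ sinks per star.

For Corollary~\ref{cor:const}, start from $n'=\lfloor n^{1/3}\rfloor$ vertices and $n'\min\{n',\lfloor m/n\rfloor\}$ edges, and take $\Delta=\lfloor n/n'\rfloor$. For constant $h$ this changes $Z_h$ by a constant factor. For Theorem~\ref{thm:mult}, take $\Delta=\lceil\exp(2\ln n/(\ln\ln n)^2)\rceil$ and start from $\lfloor n/\Delta\rfloor$ vertices. In both cases, padding to $n$ vertices scales the PageRanks by $1-o(1)$. So both results hold for simple graphs.
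\end{remark*}

\section{Bounding the Movement of Short Random Walks}\label{sec:move}

We now show that no update sequence does substantially better than the one in Section~\ref{sec:lbadd}. Fix $\xi,\zeta\in(0,1)$ and an integer $h$ with $1\le h\le(1-\xi)H$. Let $s\ge2$ be any constant large enough that
\begin{equation}\label{eq:kappa}
\kappa:=(1-1/s)^{s-1}<(1+\zeta)/\ee .
\end{equation}
For a set $F$ of edges, let $\mu_j^t(F)$ be the probability that step $j$ of the walk in $G_t$, from a uniform start, uses an edge of $F$.

\begin{lemma}\label{lem:converse}
Let $1\le j\le h$. For pairwise disjoint edge sets $F_1,F_2,\dots$ and arbitrary times $t_1,t_2,\dots$,
\[
\sum_i\mu_j^{t_i}(F_i)^s\le4j^{s-1}(1+\zeta)^jZ_j .
\]
\end{lemma}

\begin{proof}
We construct one system of weights that controls the walks at all times at once. Let $q=s/(s-1)$ and $\psi(x,y)=x^qy^{1-q}$, with $\psi(0,0)=0$. Hölder's inequality gives
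\begin{equation}\label{eq:holder}
\sum_ix_i\le\Bigl(\sum_i\psi(x_i,y_i)\Bigr)^{1/q}\Bigl(\sum_iy_i\Bigr)^{1/s},
\quad\text{that is,}\quad
\psi\Bigl(\sum_ix_i,\sum_iy_i\Bigr)\le\sum_i\psi(x_i,y_i).
\end{equation}
Put $\omega_k=(k^q-(k-1)^q)^{1-s}$. Since $(s-1)(q-1)=1$, we have $\omega_k^{1-q}=k^q-(k-1)^q$. Therefore, for every $d\ge1$,
\begin{equation}\label{eq:split}
\sum_{k=1}^d\psi(x/d,\,y\omega_k)=\psi(x,y).
\end{equation}
Moreover $\omega_1=1$, and $\omega_k\le(q(k-1)^{q-1})^{1-s}=\kappa/(k-1)$ for $k\ge2$. Hence $\sum_{k\le d}\omega_k\le2+\kappa\ln d$.

\medskip\noindent\textbf{The weights.}
Let $Y_0(u)=1/n$. For an edge $f$ of rank $k$ leaving $u$, and for a vertex $v$, let
\[
Y_j(f)=Y_{j-1}(u)\,\omega_k,\qquad Y_j(v)=\min\Bigl\{1,\sum_{f\text{ enters }v}Y_j(f)\Bigr\}.
\]
Here $f$ ranges over all edges that are ever present. If $Y_j(v)=0$, then $x_j^t(v)=0$ for all $t$. We claim that for every $t$,
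\begin{equation}\label{eq:dom}
\sum_f\psi\bigl(\mu_j^t(f),Y_j(f)\bigr)\le j,\qquad \sum_v\psi\bigl(x_j^t(v),Y_j(v)\bigr)\le j+1 .
\end{equation}
The vertex sum equals $1$ for $j=0$. By~\eqref{eq:split}, the edge sum for $j$ equals the vertex sum for $j-1$. In the vertex sum for $j$, the vertices with $Y_j(v)<1$ contribute at most the edge sum, by~\eqref{eq:holder}. The other vertices contribute at most $\sum_vx_j^t(v)^q\le1$. This proves~\eqref{eq:dom}.

\medskip\noindent\textbf{The total weight.}
We show by induction that $W_j:=\sum_fY_j(f)\le4(1+\zeta)^jZ_j$. Concavity of the logarithm gives $W_1\le2+\ln(m/n)\le4Z_1$. For the inductive step we use $\ln D(u)\le\ln(m/Z_j)+D(u)Z_j/m$. Since $Y_j(u)\le1$, $\sum_uY_j(u)\le W_j$ and $\sum_uD(u)\le m$,
\begin{align*}
W_{j+1}&\le\sum_uY_j(u)\bigl(2+\kappa\ln D(u)\bigr)\le W_j\bigl(2+\kappa\ln(m/Z_j)\bigr)+Z_j\\
&\le4(1+\zeta)^jZ_j\bigl(3+\kappa\ln(m/Z_j)\bigr).
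\end{align*}
By~\eqref{eq:Zest} and~\eqref{eq:kappa}, the last factor is at most $(1+\zeta)\Lambda_j/\ee$ for large $n$. This completes the induction.

Finally, \eqref{eq:holder} and~\eqref{eq:dom} give $\mu_j^{t_i}(F_i)^s\le j^{s-1}\sum_{f\in F_i}Y_j(f)$. The sets are disjoint, so the sum over $i$ is at most $j^{s-1}W_j$.
\end{proof}

The algorithm cannot observe $\mu_j^t$ at every time. It tracks instead the \emph{drift}
\[
\Phi(a,b)=\sum_{j=0}^{h-1}\rho^j\sum_ux_j^a(u)\,c_{a,b}(u),
\]
which depends on $G_b$ only through its degrees. Put $U=h^{2s}(1+\zeta)^hZ_h$.

\begin{lemma}\label{lem:drift}
For all times $a_1<b_1\le a_2<b_2\le\cdots$ we have $\sum_i\Phi(a_i,b_i)^s=O(\rho^{hs}U)$.
\end{lemma}

\begin{proof}
Consider one interval $(a,b]$. Let $F$ be the set of edges updated in it, and let $G_t$ be the larger of $G_a$ and $G_b$. Couple the walks in the two graphs as follows. They start at the same uniform vertex, and the walk in the smaller graph copies the walk in $G_t$ until the latter chooses an edge of $F$. From that step on they move independently.

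Let $E_j$ be the event that the walk in $G_t$ uses $F$ in its first $j$ steps. Let $X_j$ be the position of the walk in $G_a$. Outside $E_j$, both walks are at $X_j$, and the next step uses $F$ with probability $c_{a,b}(X_j)$. Hence
\[
\sum_ux_j^a(u)c_{a,b}(u)\le\Pr[E_j]+\mathbb E\bigl[\one_{\overline{E_j}}\,c_{a,b}(X_j)\bigr]=\Pr[E_{j+1}]\le\sum_{l=1}^{j+1}\mu_l^t(F).
\]
It follows that $\Phi(a,b)\le\frac1{\eps\rho}\sum_{l=1}^h\rho^l\mu_l^t(F)$, and so $\Phi(a,b)^s=O(h^{s-1})\sum_{l=1}^h\rho^{ls}\mu_l^t(F)^s$.

Different intervals have disjoint sets $F$. Lemma~\ref{lem:converse} therefore bounds the sum over the intervals by $O(h^{2s-2})\sum_{l\le h}\rho^{ls}(1+\zeta)^lZ_l$. For large $n$ we have $Z_{l+1}/Z_l\ge\xi\ln n/\ee\ge\rho^{-s}$, so the last of these $h$ terms is the largest.
\end{proof}

\section{Optimal Additive Approximation Algorithm}\label{sec:alg}

The algorithm recomputes its estimate whenever the drift reaches a small multiple of $\rho^h$. By Lemma~\ref{lem:drift} this happens $O(U)$ times. Two further ideas are needed. First, sampling from scratch at this accuracy costs a factor $\rho^{-2h}$, so we usually sample only the difference from an older estimate. Second, step $h+1$ of the walk needs only constant relative accuracy, so it can be maintained lazily in $O(m)$ total time.

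A \emph{state} is a list $y=(y_0,\dots,y_h)$ of real vectors with $y_0=\frac1n\one$, where $y_j$ is meant to approximate $\rho^jx_j^t$. Its \emph{residual} and its \emph{estimated drift} are
\[
R_t(y)=\sum_{j<h}\norm{y_{j+1}-\rho y_jP_t},\qquad
\phi(y;a,b)=\sum_{j<h}\sum_u|y_j(u)|\,c_{a,b}(u).
\]
Multiplication by $\rho P_t$ contracts the $L_1$ norm by a factor $\rho$. This gives the first inequality below. The second follows from the first, and the third follows from~\eqref{eq:row}.
\begin{align}
\textstyle\sum_{j\le h}\norm{y_j-\rho^jx_j^t}&\le R_t(y)/\eps,\label{eq:f1}\\
|\phi(y;a,b)-\Phi(a,b)|&\le R_a(y)/\eps,\label{eq:f2}\\
R_b(y)&\le R_a(y)+2\phi(y;a,b).\label{eq:f3}
\end{align}

\subsection{Computing States}

\begin{lemma}\label{lem:ops}
Let $t$ be the current time, $h\ge1$ and $\gamma\in(0,1)$. Each of the following procedures makes $h$ calls to Lemma~\ref{lem:sample}, and is correct if these calls succeed.
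\begin{enumerate}
\item \textsc{Build} returns a state $y$ with $R_t(y)\le\gamma$, in time $O(hn/\gamma^2)$.
\item \textsc{Transfer} takes a state $\bar y$, a time $a\le t$ and a number $\Delta\ge\gamma$ with $\phi(\bar y;a,t)\le\Delta$. It returns a state $y$ with $R_t(y)\le R_a(\bar y)+\gamma$, in time $O(hn\Delta^2/\gamma^2)$.
\end{enumerate}
Both can also be carried out deterministically in time $O(hm)$.
\end{lemma}

\begin{proof}
We use that $\rho(1+\eta)\le1-\eps/2$ whenever $\eta\le\eps/2$.

For \textsc{Build}, let $y_{j+1}$ be the estimate of $\rho y_jP_t$ given by Lemma~\ref{lem:sample} with $\eta=\eps\gamma/2$. Then $\norm{y_j}\le(1-\eps/2)^j$, and so $R_t(y)\le\eta\sum_j\norm{y_j}\le\gamma$.

For \textsc{Transfer}, let $\eta=\eps\gamma/(4\Delta)$ and $z_0=0$. Let $z_{j+1}$ be the estimate of
\[
\rho z_jP_t+\rho\bar y_j(P_t-P_a),
\]
and return $y_j=\bar y_j+z_j$. By~\eqref{eq:row}, the displayed vector is a combination of at most $3n$ distributions that can be sampled in constant time. Their total weight is at most $\rho\Gamma_j$, where $\Gamma_j=\norm{z_j}+2\sum_u|\bar y_j(u)|c_{a,t}(u)$. Hence $\norm{z_{j+1}}\le(1-\eps/2)\Gamma_j$. The sum $\Gamma=\sum_{j<h}\Gamma_j$ thus satisfies $\Gamma\le(1-\eps/2)\Gamma+2\Delta$, so $\Gamma\le4\Delta/\eps$. The sampling errors therefore add up to at most $\eta\Gamma\le\gamma$. The claim now follows from the identity
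\[
y_{j+1}-\rho y_jP_t=\bigl(\bar y_{j+1}-\rho\bar y_jP_a\bigr)+\bigl(z_{j+1}-\rho z_jP_t-\rho\bar y_j(P_t-P_a)\bigr).
\]
For the deterministic versions, compute each product exactly in time $O(m)$.
\end{proof}

\subsection{Handling Updates}

Let $\zeta=\xi/2$. Choose a constant $s$ that satisfies~\eqref{eq:kappa} and $(1+\zeta)\rho^{-4/s}<1+\xi$. Set
\[
\eta=\xi\rho^2/9,\qquad\delta=\eta\rho^h,\qquad\gamma=\eps\delta/4,\qquad\Delta=\delta\rho^{-2h/s}.
\]
Time is divided into \emph{epochs}, and epochs are divided into \emph{phases}. We store a state $\bar y$ from the start $\bar a$ of the current epoch, and a state $y$ from the start $a$ of the current phase. We also store a vector $y_{h+1}$ and, for each vertex $u$, a time $a(u)$. Past graphs are remembered by their degrees. The output is $\tpi=\eps\sum_{j=0}^{h+1}y_j$.

\paragraph{Starting a phase at time $t$.} The first phase starts at time $0$.
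\begin{enumerate}
\item If $t=0$ or $\phi(\bar y;\bar a,t)>\Delta$, start a new epoch: compute $\bar y$ by \textsc{Build} and set $\bar a=t$.
\item Compute $y$ from $\bar y$ and $\bar a$ by \textsc{Transfer}. Set $a=t$, and set $a(u)=t$ for every $u$.
\item Let $y_{h+1}$ be the estimate of $\rho y_hP_t$ from Lemma~\ref{lem:sample} with parameter $\eta$. Rewrite $\tpi$.
\end{enumerate}

\paragraph{After update $t$, to an edge leaving $u$.}
\begin{enumerate}
\item If $\phi(y;a,t)>\delta$, start a new phase.
\item Otherwise, if $c_{a(u),t}(u)>\eta$, \emph{refresh} $u$: add $\rho y_h(u)(P_t-P_{a(u)})(u,\cdot)$ to $y_{h+1}$, adjust $\tpi$ accordingly, and set $a(u)=t$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:upper}}

There are $O(hm)$ calls to Lemma~\ref{lem:sample}. Each uses fresh randomness after its input is fixed. So, whatever the adversary does, all calls succeed with probability at least $1-2^{-n}$. We assume that they do. The rest of the argument holds for every update sequence, however it was chosen.

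\medskip\noindent\textbf{Accuracy.}
By Lemma~\ref{lem:ops}, $R_{\bar a}(\bar y)\le\gamma$ and $R_a(y)\le2\gamma$. After update $t$ is processed we have $\phi(y;a,t)\le\delta$, so $R_t(y)\le3\delta$ by~\eqref{eq:f3}. By~\eqref{eq:f1}, $\norm{y_h}\le\rho^h+\delta/2\le2\rho^h$.

The vector $y_{h+1}$ differs from $\rho\sum_uy_h(u)P_{a(u)}(u,\cdot)$ only by the sampling error from the start of the phase. Every vertex satisfies $c_{a(u),t}(u)\le\eta$. So~\eqref{eq:row} gives
\[
\norm{y_{h+1}-\rho y_hP_t}\le3\eta\norm{y_h}\le6\delta .
\]
Now apply~\eqref{eq:f1} to $(y_0,\dots,y_{h+1})$. The omitted terms of the series for $\pi^t$ have total mass $\rho^{h+2}$, and so
\[
\norm{\tpi-\pi^t}\le9\delta+\rho^{h+2}=(1+\xi)\rho^{h+2}\le\alpha .
\]

\medskip\noindent\textbf{Running time.}
An update changes one term of $\phi(y;a,t)$. We can therefore maintain this quantity in constant time per update, by storing $\sum_{j<h}|y_j(u)|$ for each $u$. Refreshing $u$ takes time $O(\max\{d_t(u),d_{a(u)}(u)\})$. This is $O(1/\eta)$ times the number of updates at $u$ since $a(u)$, so all refreshes take time $O(m)$.

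By~\eqref{eq:f2}, a completed phase has drift at least $\delta/2$, and a completed epoch has drift at least $\Delta/2$. By Lemma~\ref{lem:drift} there are $O(U)$ phases and $1+O(\rho^{2h}U)$ epochs. Each \textsc{Build} takes time $O(hn\rho^{-2h})$. Since $\rho^{-2h}=O(Z_h)$, all of them together take time $O(hnU)$. The remaining work at the start of a phase takes time $O(hn\rho^{-4h/s})$. By the choice of $s$, the total is
\[
O\Bigl(m+nh^{2s+1}\bigl((1+\zeta)\rho^{-4/s}\bigr)^hZ_h\Bigr)=O\bigl(m+n(1+\xi)^hZ_h\bigr).
\]
With exact products in place of sampling, a phase costs $O(hm)$, which gives the deterministic bound.\qed

\medskip
Corollary~\ref{cor:const} follows by taking $\xi$ small, since $Z_h=\Theta(\log(m/n)\log^{h-1}n)$ for constant $h$ and handling $\Theta(m)$ updates takes time $\Omega(m)$.

\subsection{Proof of Theorem~\ref{thm:all}}

Write $\alpha=\rho^L$. Then $L\to\infty$ and $(1/\alpha)^{(\ln\ln n)/\lambda}=(\ln n)^L=n^{L/H}$. It suffices to prove the bounds with $K^{1\pm O(\xi)}$ for every small constant $\xi\le\eps$.

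\medskip\noindent\textbf{Case $L\le(1-\xi)H$.}
Here $K=(\ln n)^L$. By~\eqref{eq:Zest}, $(1\pm\xi)^hZ_h=K^{1\pm o(1)}$ whenever $h=L\pm O(1)$. The lower bound is Theorem~\ref{thm:lower} with $h=\lfloor L\rfloor-2$.

For the upper bound, run the algorithm with $h=\lceil L\rceil$ and with $\xi/2$ in place of $\xi$, and omit $y_{h+1}$ and the refreshes. The error is at most $3\delta+\rho^{h+1}\le\rho^h\le\alpha$. Writes occur only at the start of a phase. So there are $nK^{1+o(1)}$ writes, and the time is $O(m)+nK^{1+o(1)}$.

\medskip\noindent\textbf{Case $L>(1-\xi)H$.}
Let $K'=\min\{n/\alpha,m\}\ge n$. If $L\ge2H$, then $K=K'$. Otherwise $1/\alpha=n^{o(1)}$, and so $n^{1-\xi}\le K\le K'\le n^{1+o(1)}$. In both cases $K'=K^{1+O(\xi)}$. Lemma~\ref{lem:small} gives the lower bound $n^{1-2\xi-o(1)}K'$.

For the upper bound, compute an $\alpha/2$-additive approximation at time $a$, and keep it until some vertex has $c_{a,t}(u)>\eps\alpha/4$. Until then~\eqref{eq:row} gives $\norm{x_j^t-x_j^a}\le j\eps\alpha/2$, and hence $\norm{\pi^t-\pi^a}\le\alpha/2$. The quantity $\sum_u\ln d_t(u)$ is monotone and lies in $[0,n\ln m]$. It moves by more than $\eps\alpha/4$ between recomputations. So there are $O(\min\{m,n\log n/\alpha\})=O(K'\log n)$ recomputations, with $n$ writes each.

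By~\eqref{eq:f1}, a recomputation can be done by \textsc{Build} with $\gamma=\alpha/4$ and $h=O(\log(1/\alpha))$. This takes time $O(\log(1/\alpha)\min\{m,n/\alpha^2\})$, which is $n^{1+o(1)}$ under either hypothesis of the theorem.\qed

\section{Subquadratic Multiplicative Approximation}\label{sec:mult}

The upper bound in Theorem~\ref{thm:mult} comes from a sharper analysis of the algorithm of Bahmani et al.~\cite{BCG10}. The key fact is that the peak PageRanks of the vertices have a sublinear sum.

\begin{lemma}\label{lem:peak}
In every incremental or decremental sequence, $\sum_u\max_t\pi^t_u\le n\ee^{-(\lambda-o(1))H}$.
\end{lemma}

\begin{proof}
Let $M_j(u)=\max_tx_j^t(u)$. An edge $f$ of rank $k$ leaving $u$ is present only when $d_t(u)\ge k$. So $\mu_{j+1}^t(f)\le M_j(u)/k$ for all $t$. Summing over the edges gives $\norm{M_{j+1}}\le(1+\ln m)\norm{M_j}$. Also $\norm{M_0}=1$ and $\norm{M_j}\le n$. With $J=\lfloor\ln n/\ln(1+\ln m)\rfloor=(1-o(1))H$, we obtain
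\[
\sum_u\max_t\pi_u^t\le\eps\sum_{j\ge0}\rho^j\min\{n,(1+\ln m)^j\}=O(n\rho^J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mult}]
We use the implementation in~\cite[Proposition~1 and Section~4]{JLMOS24}, which has the following properties against an oblivious adversary. It stores $R=O(\log n)$ walks of geometric length from each vertex. At every time $t$ these are distributed as independent walks in $G_t$. The expected number of visits to $u$ is $nR\pi^t_u/\eps$, and with high probability the scaled visit counts are a $\beta$-multiplicative approximation. On an insertion at $u$, each step leaving $u$ is diverted to the new edge with probability $1/k$, where $k$ is the new degree. On a deletion, the steps that use the deleted edge are diverted. An update takes polylogarithmic time, plus polylogarithmic time for each diverted walk.

In both cases, updating the edge of rank $k$ at $u$ diverts at most $nR\max_t\pi_u^t/(\eps k)$ walks in expectation. We sum over all ranks and vertices and apply Lemma~\ref{lem:peak}. The expected total number of diverted walks is
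\[
O(n\log^2n)\sum_u\max_t\pi_u^t\le n^2\ee^{-(\lambda-o(1))H}=n^{2-(\lambda-o(1))/\ln\ln n}.
\]
The polylogarithmic cost per walk is absorbed by the $o(1)$ term.
\end{proof}

\end{document}
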